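\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\newcommand{\article}[3]{\textsc{#1}, {\itshape #2}, #3.}

\begin{document}

\title[Superdiffusion in L\'evy glasses]{Superdiffusion between
L\'evy-spaced scatterers in two and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle flies with unit speed in $\R^d$, $d\ge2$, and is scattered
isotropically outside a frozen packing of transparent bodies of all sizes.
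This system, known as a \emph{L\'evy glass}, is the multidimensional
L\'evy-Lorentz gas. Let $\alpha$ be the index of the medium and write $R^z$
for the time needed to travel a distance $R$. We prove that every medium
with $\alpha<1$ is superdiffusive and transient, with $z\le 1+\alpha$. For
random sequential packings of balls we show that the upper and lower
exponents are both $2-d(1-\alpha)+O((1-\alpha)^{4/3})$. For L\'evy
quasicrystals we show that $z$ exists, lies strictly between $1$ and
$1+\alpha$, and in the plane equals $2+d_f-d_w$, where $d_f$ and $d_w$ are
the Hausdorff and walk dimensions of a Sierpi\'nski carpet. All results are
quenched and hold for every initial condition. The proofs compare the gas
with a conductor in which the transparent bodies are short circuits.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a random flight in a frozen medium in $\R^d$,
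with $d\ge 2$. The medium consists of disjoint convex bodies, called
\emph{holes}, immersed in a scattering material. A particle moves with unit
speed. In the material it picks a new random direction at rate one, and in
the holes it goes straight. There are holes of all large sizes, so many
that the material fills only a fraction $R^{\alpha-1}$ of a region of size
$R$, with $\alpha<1$. In a self-similar medium this corresponds to free
flights whose length exceeds $\ell$ with probability of order
$\ell^{-\alpha}$.

If the flights were independent the motion would be ballistic. But a
particle that has crossed a large hole is likely to be sent back through
it, and so the transport depends on how the holes are arranged. The basic
question is whether the motion is superdiffusive, and with which
\emph{dynamical exponent} $z$. Here $z$ is defined by
$|X(t)|\approx t^{1/z}$, where $X(t)$ is the position at time $t$.

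We give three answers. Every medium with $\alpha<1$ is superdiffusive, with
$z\le1+\alpha$ (Theorem \ref{thm1}). For a random packing of balls, laid
down from the largest to the smallest, we find the exponent to first order
at the threshold $\alpha=1$:
\begin{equation}\label{first-order}
  z=2-d(1-\alpha)+O\big((1-\alpha)^{4/3}\big)
\end{equation}
(Theorem \ref{thm2}). For self-similar packings of cubes we identify $z$
exactly, for all values of the parameters (Theorem \ref{thm3}).

Materials of this kind were built by Barthelemy, Bertolotti and Wiersma
\cite{bbw}, who named them L\'evy glasses and described the propagation of
light in them by a L\'evy walk with independent steps. It was argued that
correlations between steps lose importance as the dimension grows
\cite{bbvlw}. Simulations on self-similar packings \cite{bbv} and on random
packings \cite{gab,buv} found instead exponents different from those of the
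L\'evy walk. They led to the prediction that superdiffusion occurs for
$\alpha<1$, and to the empirical formula $z=2/(2-\alpha)$ in the plane
\cite{bbv,buv}. Our dynamics is the one simulated in \cite{gab,buv}.

The rigorous literature concerns the one-dimensional model, the
L\'evy-Lorentz gas of \cite{bfk}. When the gaps between scatterers have
finite mean, a quenched central limit theorem was proved in \cite{bcll},
and large fluctuations and moments were studied in \cite{z}. For $\alpha<1$,
Bianchi, Lenci and P\`ene \cite{blp} obtained the exponent $z=1+\alpha$
predicted in \cite{bcv}. Their work is the starting point of the present
one. These papers use the fact that the labels of the visited scatterers
form a random walk which does not depend on the medium. No such walk is
available for $d\ge2$.

As far as we know, ours is the first proof of superdiffusion for L\'evy
glasses with $\alpha<1$ in dimension $d\ge2$. Formula \eqref{first-order}
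agrees to first order with the empirical formula when $d=2$. It also shows
that the exponent depends on the dimension, and that in no dimension does
the L\'evy walk give the right exponent for all $\alpha<1$. Unlike
\cite{blp}, we obtain exponents and not a limit process. For the random
packing we do not prove that the upper and lower exponents coincide, only
that both satisfy \eqref{first-order}.

Several ingredients have a history. Transparent regions act as perfect
conductors in the diffusion limit of a fixed geometry \cite{bbgs}; we need
a comparison which is uniform over all packings. The coefficient $d$ in
\eqref{first-order} is that of the Clausius-Mossotti formula, see \cite{dg},
iterated over the scales as in Bruggeman's heuristic scheme \cite{br}.
Rigorous iterations over infinitely many scales were carried out for
diffusions with drift in \cite{o,cmow,abk}, by methods different from ours.
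Further credits are given where they are due.

Section \ref{sec-setup} contains the definitions and the theorems. In
Section \ref{sec-res} we state a Main Lemma, which turns two electrostatic
estimates into bounds on $z$, and we prove the theorems by establishing
these estimates. Section \ref{sec-main} is devoted to the proof of the Main
Lemma.

\section{Setup}\label{sec-setup}

Fix $d\ge2$ and $\kappa\in(0,1]$. We write $B(y,r)$ for a closed ball,
$B_r:=B(0,r)$, and $|A|$ for the Lebesgue measure of $A$. All cubes have
sides parallel to the axes. A \emph{medium} is a family $\omega$ of compact
convex sets, the \emph{holes}, at mutual distance at least $\kappa$. Each
hole $H$ has a center $x_H$ and a radius $r_H\ge\kappa$ such that
\begin{equation}
  B(x_H,r_H)\subseteq H\subseteq B(x_H,r_H/\kappa).
\end{equation}
The \emph{scattering region} is the complement $F$ of the union of the
holes, and $\sigma:=\one_F$.

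Given $\omega$, let $(X(t),V(t))$ be the Markov process on
$\R^d\times\mathbb S^{d-1}$ for which $X'(t)=V(t)$ and, at rate
$\sigma(X(t))$, the velocity is replaced by an independent uniform unit
vector. Its law with initial condition $(x,v)$ is $P^\omega_{x,v}$. The
\emph{exit time} and the \emph{total occupation time} of $B_R$ are
\[
  \tau_R:=\inf\{t\ge0:|X(t)|>R\},\qquad
  T_R:=\int_0^\infty\one_{B_R}(X(t))\,dt ,
\]
and the lower and upper \emph{dynamical exponents} are
\begin{equation}
  z_-:=\liminf_{R\to\infty}\frac{\log\tau_R}{\log R},\qquad
  z_+:=\limsup_{R\to\infty}\frac{\log T_R}{\log R}.
\end{equation}
Clearly $1\le z_-\le z_+$. If $z_+<\infty$, then $|X(t)|\to\infty$ and, for
every $\delta>0$,
\[
  t^{1/z_+-\delta}\le|X(t)|\le t^{1/z_-+\delta}.
\]
The upper bound holds for all large $t$, and the lower bound outside a set
of times of density zero. Thus $z_+<2$ is a strong form of superdiffusion.

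The \emph{index} $\alpha=\alpha(\omega)\in[0,1]$ is the smallest $a\ge0$
such that, for every $\delta>0$ and all large $R$,
\begin{equation}\label{index}
  |F\cap Q|\le R^\delta s^{d-1+a}\quad
  \mbox{for all cubes $Q\subset B_R$ of side $s\ge1$.}
\end{equation}
This is a uniform version of the exponent of the ``turbid fraction'' used
in \cite{buv}.

\begin{theorem}\label{thm1}
Let $\omega$ be any medium of index $\alpha<1$. For every $(x,v)$,
$P^\omega_{x,v}$-almost surely, $z_+\le1+\alpha$. In particular the motion
is superdiffusive and transient, even in the plane.
\end{theorem}

Next we define a random packing. Let $\eps>0$ and let $\Pi$ be a Poisson
process of balls $B(y,r)$, $r\ge1$, with the scale-invariant intensity
\begin{equation}
  \eps\,\frac{dy}{|B_r|}\,\frac{dr}{r}.
\end{equation}
As in \cite{gab,buv}, larger balls are placed first. A ball of $\Pi$ of
radius $r$ is \emph{accepted} if and only if it is at distance at least
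$\kappa r$ from the origin and from all larger accepted balls. (The
condition at the origin keeps it in the scattering region, as in the
one-dimensional model.) A \emph{random L\'evy glass} of intensity $\eps$ is
a random family $\omega\subseteq\Pi$ of accepted balls which obeys this rule
and does not anticipate: for every $s$, the balls of $\Pi$ of radius less
than $s$ are independent of the $\sigma$-algebra $\cF_s$ generated by the
balls of $\Pi$ and of $\omega$ of radius at least $s$.

Such a family exists. If only radii up to $L$ are used, the rule determines
$\omega$, because the mean number of chains of $k$ conflicting balls with
increasing radii, issued from a given ball, is at most $C_L^k/k!$. Only
finitely many balls that respect the condition at the origin meet a given
bounded set. Hence any limit point in law of $(\Pi,\omega)$, as
$L\to\infty$, has the required properties. We do not need uniqueness.

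\begin{theorem}\label{thm2}
Let $\omega$ be a random L\'evy glass of intensity $\eps$.
\begin{itemize}
\item[(a)] For every $\eps>0$, almost surely $\alpha<1$, so that Theorem
\ref{thm1} applies.
\item[(b)] There are $\eps_0,C>0$, depending only on $d$ and $\kappa$, such
that the following holds for $\eps\le\eps_0$ and almost every $\omega$. The
index satisfies $\eps-C\eps^2\le1-\alpha\le\eps$ and, for every $(x,v)$,
$P^\omega_{x,v}$-almost surely,
\[
  \big|z_\pm-\big(2-d(1-\alpha)\big)\big|\le C(1-\alpha)^{4/3}.
\]
\end{itemize}
\end{theorem}

Our last family of media was introduced in \cite{bbv}. For an integer
$b\ge2$, a \emph{$b$-adic cube} is a set $b^k(i+[0,1]^d)$, with $i\in\Z^d$
and $k\ge0$. Let $b>m\ge1$ with $b-m$ even. In each $b$-adic cube of side
$b^{k+1}$, $k\ge0$, take the concentric cube of side $mb^k$, and say that it
has \emph{generation} $k$. The maximal ones among all these cubes are the
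holes of the \emph{L\'evy quasicrystal} with parameters $(b,m)$. It is a
medium with $\kappa=1/(2\sqrt d)$. Up to scaling, $F\cap[0,b^n]^d$ is the
$n^{\mathrm{th}}$ approximation of a Sierpi\'nski carpet of dimension
$d_f=\log_b(b^d-m^d)$, and $\alpha=d_f-d+1\in(0,1)$.

In any medium, we call a function of class $H^1_{\mathrm{loc}}$
\emph{admissible} if its gradient vanishes a.e.\ on the holes. For the
quasicrystal, set
\begin{equation}\label{gamma}
  \Gamma_n:=b^{-nd}\min_u\int_{[0,b^n]^d}|\nabla u|^2 ,
\end{equation}
where $u$ is admissible, $u=0$ on $\{x_1=0\}$ and $u=b^n$ on $\{x_1=b^n\}$.

\begin{theorem}\label{thm3}
For every L\'evy quasicrystal the limit
$\theta:=\lim_n n^{-1}\log_b\Gamma_n$ exists. For every $(x,v)$,
$P^\omega_{x,v}$-almost surely, $z_-=z_+=z:=2-\theta$. Moreover
\begin{equation}\label{bounds}
  1<1+\log_b(b-m)\le z<1+\alpha .
\end{equation}
If $d=2$ and $d_w$ is the walk dimension of Brownian motion on the carpet,
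then
\begin{equation}\label{duality}
  z=2+d_f-d_w .
\end{equation}
\end{theorem}

For the standard carpet, $(b,m)=(3,1)$, the numerical value
$d_w\approx2.097$ of \cite{bbs} gives $z\approx1.796$. If $b\to\infty$ and
$b-m=b^{a+o(1)}$, with $0<a<1$, then $\alpha\to a$ and \eqref{bounds} gives
$z\to1+a$. So no smaller continuous function of $\alpha$ can replace
$1+\alpha$ in Theorem \ref{thm1}. Since the last inequality in
\eqref{bounds} is strict, it also follows that no continuous function of
$\alpha$ gives the exponent of all quasicrystals of a given dimension.

The heuristic picture is the following. The particle crosses a large hole
many times before leaving its neighborhood, so its density is nearly
constant there, and the hole acts as a short circuit. Lebesgue measure is
invariant, so a conductivity $R^\theta$ at scale $R$ should give
$z=2-\theta$. Perfectly conducting balls which fill a small volume fraction
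$\phi$ multiply the conductivity by about $1+d\phi$. In the random glass the
fraction is $1-\alpha$ per unit of $\log R$, whence
$\theta\approx d(1-\alpha)$. The difficulty is that the scales are not
separated, that balls close to each other occur at every scale, and that
the error must stay of smaller order over infinitely many scales.

\section{Resistances and cutoffs}\label{sec-res}

Fix a medium and an integer $b\ge2$. Let $g_Q$ be the mean of $g$ on $Q$.
The \emph{children} of a $b$-adic cube of side $s\ge b$ are its $b$-adic
subcubes of side $s/b$. For $z\in[1,2)$ and $\nu\in(0,1)$ we consider two
conditions.

\medskip\noindent
$(\mathrm R_z)$\ For every $\delta>0$ and all large $R$, every $b$-adic cube
$Q\subset B_R$ of side $s\ge b$, every child $Q'$ of $Q$ and every
admissible $g\in H^1(\R^d)$,
\[
  (g_{Q'}-g_Q)^2\le R^\delta s^{z-d}\int_Q|\nabla g|^2 .
\]

\noindent
$(\mathrm C_{z,\nu})$\ There is $\gamma>0$ such that, for all large $R$,
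there is an admissible $\chi:\R^d\to[0,1]$ with $\chi(0)=0$, $\chi=1$
outside $B_R$, $\Lip\chi\le R^{-\gamma}$ and
\[
  \int_Q|\nabla\chi|^2\le R^{-\gamma}s^{d-z}\quad
  \mbox{for all $b$-adic cubes $Q$ of side $s\le R^\nu$.}
\]

\medskip
In $(\mathrm R_z)$ it is enough to bound $g_{Q''}-g_{Q'}$ for children
$Q',Q''$ with a common face. In $(\mathrm C_{z,\nu})$ it is enough to take
$R$ in a geometric sequence and $\chi=1$ outside $B_{CR}$, provided that
sides up to $R^{\nu'}$ are covered for some $\nu'>\nu$.

The following statement is the Main Lemma.

\begin{lemma}\label{main-lemma}
Assume $(\mathrm R_z)$. Then, for every $(x,v)$, $P^\omega_{x,v}$-almost
surely, $z_+\le z$. If $(\mathrm C_{z,\nu})$ holds as well, then also
$z_-\ge\nu z$.
\end{lemma}

\noindent
\textbf{Convention.}\ Unless we say otherwise, $C$ denotes constants that
depend only on $d$ and $\kappa$. We write $C_\eps$ or $C_n$ when they also
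depend on $\eps$ or $n$. Their values may change from line to line.

\subsection{Proof of Theorem \ref{thm1}}

Let $Q'=[-s,0]\times[0,s]^{d-1}$ and $Q''=[0,s]^d$. The vector field
\begin{equation}\label{tent}
  J_0:=s^{-d}(s-|x_1|)\,\one_{Q'\cup Q''}\,e_1
\end{equation}
satisfies $-\dv J_0=s^{-d}(\one_{Q''}-\one_{Q'})$ on $\R^d$. Hence, for
admissible $g$,
\begin{equation}\label{flow-bound}
  (g_{Q''}-g_{Q'})^2=\Big(\int_F J_0\cdot\nabla g\Big)^2
  \le\int_F|J_0|^2\int_{Q'\cup Q''}|\nabla g|^2 .
\end{equation}
The same holds for any two cubes of side $s$ with a common face. Since
$|J_0|\le s^{1-d}$, \eqref{index} gives
$\int_F|J_0|^2\le2R^\delta s^{1+\alpha-d}$. So $(\mathrm R_{1+\alpha})$
holds and the Main Lemma applies. \qed

\subsection{Proof of Theorem \ref{thm2}}

Here $b=2$. We reveal the balls in order of decreasing radius and deform a
trial field around each new hole. Averaging over the center of the hole
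gives the mean change of energy, with no need for regularity of the field.
This averaging fails near the older holes, and a weight will pay for the
error.

Fix $s\ge1$ and condition on $\cF_s$. In the time $t\in[0,\log s]$, balls
of radius $r=se^{-t}$ arrive with centers $y$ at rate $\eps\,dy/|B_r|$.
Let $\Sigma$ be either empty or the complement of the interiors of one or
two dyadic cubes of side $s$. At time $t$, let $\Omega$ be the complement
of the union of $\Sigma$, the origin and the holes revealed so far. Set
$D(x):=\dist(x,\R^d\setminus\Omega)$. Given $K\ge1$ and $\eta\in(0,1]$,
define on $\Omega$
\begin{equation}
  w(x):=1+\eta\,q\big(D(x)/r\big),\qquad
  q(u):=\big((6K/u)^{1/2}-1\big)^+ .
\end{equation}
A point $x\in\Omega$ is \emph{free} if $D(x)\ge6Kr$, and \emph{crowded}
otherwise. A center $y$ is \emph{isolated} if $D(y)\ge5Kr$; its ball is
then accepted. We record three properties of $w$.
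\begin{itemize}
\item[(W1)] At free points $w=1$. Between arrivals $\partial_tw=0$ at free
points, while $\partial_tw=-\eta(1+q)/2\le-\eta w/2$ at crowded points.
\item[(W2)] When $B(y,r)$ is accepted, $w(y+rx)$ increases by at most
$\eta q(|x|-1)$. This vanishes for $|x|\ge7K$, and
$\int_{|x|>1}q(|x|-1)\,dx\le CK^d$.
\item[(W3)] The integral of $w$ over $\Omega\cap B(y,7Kr)$ is at most $r^d$
times a constant depending on $d$ and $K$.
\end{itemize}
For (W3), note that only a bounded number of revealed holes are involved,
because they are disjoint and have radius at least $r$. Moreover
$D^{-1/2}$ is integrable across their boundaries and across
$\partial\Sigma$.

The processes $W$ below are adapted, are absolutely continuous between
arrivals, and jump by an amount $\Delta W(y)$ which vanishes for $y$
outside a bounded set. The \emph{drift} of such a process is
\[
  \partial_tW+\frac{\eps}{|B_r|}\int\Delta W(y)\,dy .
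\]
The process minus the time integral of its drift is a local martingale.

We now describe the deformations. A \emph{pattern of range} $k\ge1$ is a
pair $(\varphi,A)$ of measurable functions on $\{|x|>1\}$, vector-valued
and matrix-valued respectively, such that $\|A\|\le C$,
$|\varphi(x)|\le k$ for $|x|\le k$, and $\varphi(x)=x$, $A(x)=I$ for
$|x|>k$. Let $K_0:=1+\kappa/4$ if $\Sigma$ is empty and $K_0:=1$ otherwise.
Take a pattern $(\varphi,A)$ of range $K$ and a pattern $(\varphi_0,A_0)$ of
range $K_0$. When a ball with isolated center $y$ arrives, a vector field
$Y$ on $\Omega$ is replaced by
\begin{equation}\label{update}
  Y_y(y+rx):=A(x)\,Y(y+r\varphi(x)),\qquad|x|>1 .
\end{equation}
For the other accepted balls we use $(\varphi_0,A_0)$ instead.

\begin{lemma}\label{lem-drift}
Let $K:=\eps^{-1/(3d)}$ and $\eta:=C_1\eps^{2/3}$, where $C_1$ is a large
constant and $\eps$ is small. Suppose that, for some $c\in[-2d,2d]$ and all
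unit vectors $e$,
\begin{equation}\label{polar}
  \int_{1<|x|<K}|A(x)e|^2\,dx=|B_1|\,(K^d+c).
\end{equation}
Then, whatever the current configuration and the bounded, compactly
supported field $Y$, the drift of $W:=\int_\Omega w|Y|^2$ under the rule
\eqref{update} is at most $(c\eps+C\eps^{4/3})W$.
\end{lemma}

\begin{proof}
Extend $Y$ by zero outside $\Omega$. Let $y$ be isolated. The ball
$B(y,Kr)$ lies in $\Omega$, and $1\le w\le1+\eta$ on it. By (W2),
$r^{-d}\Delta W(y)\le I(y)+\eta I'(y)$, where
\begin{align*}
  I(y)&:=\int_{1<|x|<K}|A(x)Y(y+r\varphi(x))|^2dx
        -\int_{|x|<K}|Y(y+rx)|^2dx,\\
  I'(y)&:=\int_{|x|>1}\big(q(|x|-1)+\one_{\{|x|<K\}}\big)\,
        |A(x)Y(y+r\varphi(x))|^2dx .
\end{align*}
Integrating first in $y$ we get $\int I'(y)\,dy\le CK^d\int|Y|^2$.

Now integrate $I(y)$ over the isolated $y$. For fixed $x$, substitute
$x'=y+r\varphi(x)$ in the first term and $x'=y+rx$ in the second. If $x'$
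is free, every $y$ with $|y-x'|\le Kr$ is isolated. So no constraint on $x$
remains, and the integral in $x$ equals $c|B_1||Y(x')|^2$ by \eqref{polar}.
If $x'$ is crowded, this integral is at most $CK^d|Y(x')|^2$.

Let $y$ be accepted but not isolated. The annulus $r<|x-y|<K_0r$ is empty
unless $\Sigma$ is empty. In that case $D\ge3\kappa r/4$ on it, so that
$1\le w\le1+C\eta K^{1/2}$. The same decomposition therefore holds for
$(\varphi_0,A_0)$, with $CK^{1/2}\one_{\{|x|<K_0\}}$ in place of the
indicator in $I'$, and the bound on $\int I'$ is unchanged. The positive
term of $I(y)$ involves $Y$ only at crowded points, and its integral in $y$
is at most $C\int_{\mathrm{crowded}}|Y|^2$.

Adding the contribution of (W1), we find that the drift is at most
\[
  c\eps\int_{\mathrm{free}}w|Y|^2
  +\Big(C\eps K^d-\frac\eta2\Big)\int_{\mathrm{crowded}}w|Y|^2
  +C\eps\eta K^d\,W .
\]
Since $\eps K^d=\eps^{2/3}$, the coefficient in parentheses is less than
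$-2d\eps\le c\eps$ when $C_1$ is large. Finally
$\eps\eta K^d=C_1\eps^{4/3}$.
\end{proof}

The next lemma turns a negative drift into an almost sure bound.

\begin{lemma}\label{lem-conc}
Let $0<\vartheta\le1/2$. Suppose that to each dyadic cube $Q$, of side $s$,
there corresponds a process $W^Q_t\ge0$, $0\le t\le\log s$, with
$W^Q_0\le C_\eps$ and drift at most $-\vartheta W^Q_t+C_\eps e^{-t}$.
Suppose that it jumps only at centers within distance $C_\eps s$ of $Q$.
Set $a_Q:=\min\{W^Q_{\log s},1\}$.

Then, almost surely, for every $\delta>0$ and all large $R$, the following
holds. If $Q^*\subset B_R$ is a dyadic cube of side $S\ge R^\delta$, and $s$
is the largest power of $2$ not exceeding $S^{1-\vartheta}$, then the
average of $a_Q$ over the dyadic cubes $Q\subset Q^*$ of side $s$ is at
most $C_\eps S^{-\vartheta(1-\vartheta)}$.
\end{lemma}

\begin{proof}
The process $Z^Q_t:=e^{\vartheta t}(W^Q_t+2C_\eps e^{-t})$ has nonpositive
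drift. Divide the $n:=(S/s)^d$ subcubes of $Q^*$ into $C_\eps$ classes, so
that two cubes in the same class are too far apart to be affected by the
same arrival. A product of processes $Z^Q$ from one class then has
nonpositive drift. Being nonnegative, it is a supermartingale. Hence
$\E\prod_{Q\in\mathcal I}a_Q\le(C_\eps s^{-\vartheta})^{\#\mathcal I}$ for
every subset $\mathcal I$ of a class. Summing over a whole class,
\[
  \E\exp\Big(\sum a_Q\Big)\le\E\prod(1+2a_Q)
  \le\exp\big(2C_\eps ns^{-\vartheta}\big).
\]
As $ns^{-\vartheta}\ge S^\vartheta$, the probability that
$\sum a_Q>(2C_\eps+1)ns^{-\vartheta}$ is at most $\exp(-S^\vartheta)$. A
union bound over $Q^*$ and the Borel-Cantelli lemma finish the proof.
\end{proof}

\begin{lemma}\label{lem-index}
For every $\eps>0$, almost surely $\alpha<1$. For small $\eps$, almost
surely $\eps-C\eps^2\le1-\alpha\le\eps$.
\end{lemma}

\begin{proof}
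In this proof only, take $K=1$ and $\eta=\min\{2\eps,1/(2C_2)\}$, where
$C_2\ge1$ is such that the integral in (W2) is at most $C_2|B_1|$. For a
dyadic cube $Q$ of side $s$, let $\Sigma$ be the complement of its interior
and $W^Q:=s^{-d}\int_\Omega w$.

An accepted ball contained in $Q$ lowers $\int_\Omega w$ by at least
$(1-C_2\eta)|B_r|$. Every ball centered at a free point is of this kind.
Any other ball that affects $W^Q$ has its center within $7r$ of
$\partial Q$, and raises the integral by at most $C_2|B_r|$. With (W1),
the drift is at most $-\vartheta W^Q+C_\eps e^{-t}$, where
\[
  \vartheta:=\min\{\eps(1-C_2\eta),\,\eta/2\}>0 .
\]
Since $|F\cap Q|\le a_Qs^d$, Lemma \ref{lem-conc} gives
$1-\alpha\ge\vartheta(1-\vartheta)$. (Cubes of side less than $R^\delta$
satisfy \eqref{index} trivially.) For small $\eps$ this is at least
$\eps-C\eps^2$.

For the other bound we use the standard second moment argument for random
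coverings. Let $\eps<1$ and let $\Pi'$ consist of the balls of $\Pi$ which
respect the condition at the origin. Let $U_n$ be the volume of the part of
$Q_n:=[2^n,2^{n+1}]^d$ not covered by $\Pi'$, so that $U_n\le|F\cap Q_n|$.
If a ball of $\Pi'$ meets $Q_n$, all its points have norm comparable to
$2^n$. The mean number of balls of $\Pi'$ containing $x\in Q_n$ is
$\eps\log2^n+O(1)$. The mean number containing both $x$ and $x'$ is at most
$\eps\log(C2^n/|x-x'|)$. Hence $\E U_n\ge2^{n(d-\eps)}/C$ and
$\E U_n^2\le C(\E U_n)^2$. So $U_n\ge\E U_n/2$ with probability bounded away
from zero. These events are independent when $n$ runs over the multiples of
a large integer. Therefore infinitely many of them occur, and
$\alpha\ge1-\eps$.
\end{proof}

From now on $\eps$ is small, and $K,\eta$ are as in Lemma \ref{lem-drift}.
The two patterns that we use reproduce, in effect, the coated sphere fields
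of Hashin and Shtrikman \cite{hs}. We write them as changes of variables, so
that they can act on arbitrary fields.

\begin{lemma}\label{lem-R}
Almost surely, $(\mathrm R_z)$ holds with $z=2-d\eps+C\eps^{4/3}$.
\end{lemma}

\begin{proof}
Let $\beta:=d-1-K^{-d}$ and $a:=(1+\beta K^{-d})^{-1}$. Define
$\Psi(x):=h(|x|)\,x/|x|$, where $h(u):=u$ for $u\ge K$,
\[
  h(u)^{d-1}:=a\,(u^{d-1}+\beta/u)\quad\mbox{for }1\le u\le K,
\]
and $h(u):=h(1)u$ for $u\le1$. This is a bi-Lipschitz homeomorphism, because
$\beta<d-1$. For $1<u=|x|<K$, the matrix
$\adj D\Psi=(\det D\Psi)(D\Psi)^{-1}$ has radial eigenvalue
$a(1+\beta u^{-d})$ and tangential eigenvalue $a(1-\beta u^{-d}/(d-1))$. For
a unit vector $e$, the spherical mean of $|(\adj D\Psi)e|^2$ is thus
$a^2(1+\beta^2u^{-2d}/(d-1))$, and
\begin{equation}\label{flow-polar}
\begin{split}
  \frac1{|B_1|}\int_{1<|x|<K}|(\adj D\Psi)e|^2
  &=a^2\Big(K^d-1+\frac{\beta^2(1-K^{-d})}{d-1}\Big)\\
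  &=K^d-d+O(K^{-d}).
\end{split}
\end{equation}
The bounded field $G(x):=\big((h(|x|)/|x|)^d-1\big)\,x/d$ vanishes outside
$B_K$ and satisfies $\dv G=\det D\Psi-1$.

Take two dyadic cubes $Q',Q''$ of side $s$ with a common face. Let $\Sigma$
be the complement of their interiors, and rescale so that $s=1$. Set
$f:=\one_{Q''}-\one_{Q'}$ and start from the field $J=J_0$ of \eqref{tent}.
At the arrival of an isolated center $y$, replace $J$ by
\[
  J'(y+rx):=(\adj D\Psi(x))\,J(y+r\Psi(x))+f(y)\,r\,G(x).
\]
Leave $J$ unchanged at all other arrivals. The function $f$ is constant on
$B(y,Kr)$. By a change of variables (the Piola identity), if $-\dv J=f$ then
the first term has divergence $-f\det D\Psi$. Hence the identity $-\dv J=f$
is preserved, and $J$ stays bounded and supported in $Q'\cup Q''$.

Let $\varphi:=\Psi$ and $A:=(1+\eta)^{1/2}\adj D\Psi$ on $1<|x|\le K$. By
\eqref{flow-polar}, this pattern satisfies \eqref{polar} with
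$c=-d+O(\eps^{1/3})$. Outside the new hole,
\[
  |J'|^2\le|J_y|^2+C_\eps r^2\,\one_{B(y,Kr)},
\]
with $J_y$ as in \eqref{update}. By Lemma \ref{lem-drift} and (W3), the
process $W:=\int_\Omega w|J|^2$ has $W_0\le C_\eps$ and drift at most
$-\vartheta W+C_\eps e^{-2t}$, where $\vartheta:=d\eps-C\eps^{4/3}$. So Lemma
\ref{lem-conc} applies, once for each coordinate direction, with the process
attached to $Q'$. We may use \eqref{flow-bound} with either $J_0$ or the
final field. In the original units this gives
\begin{equation}\label{edge}
  (g_{Q''}-g_{Q'})^2\le C\,a_{Q'}\,s^{2-d}\int_{Q'\cup Q''}|\nabla g|^2 .
\end{equation}

Let $Q^*,S,s$ be as in Lemma \ref{lem-conc}, and let $Q_1$ and
$Q_2=Q_1+(S/2)e_i$ be children of $Q^*$. Move each subcube of $Q_1$ of side
$s$ to its translate in $Q_2$ by steps of length $s$. This yields
\[
  |g_{Q_2}-g_{Q_1}|\le C(s/S)^{d-1}\sum|g_{Q'+se_i}-g_{Q'}|,
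\]
where the sum is over the pairs contained in $Q^*$. By \eqref{edge}, the
Cauchy-Schwarz inequality and Lemma \ref{lem-conc},
\[
  (g_{Q_2}-g_{Q_1})^2\le C_\eps\,S^{2-d-\vartheta(1-\vartheta)}
  \int_{Q^*}|\nabla g|^2 .
\]
For cubes of side less than $R^\delta$ the usual Poincar\'e inequality
suffices.
\end{proof}

\begin{lemma}\label{lem-C}
With $z$ as in Lemma \ref{lem-R}, almost surely $(\mathrm C_{z,\nu})$ holds
for $\nu=1-C\eps^{4/3}$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be empty. For $k\ge K_0$ define $\varphi^k(x):=0$ if $|x|\le1$,
$\varphi^k(x):=x$ if $|x|\ge k$, and
\[
  \varphi^k(x):=\frac{1-|x|^{-d}}{1-k^{-d}}\,x\qquad\mbox{if }1\le|x|\le k .
\]
Then $\Lip\varphi^k\le C$ and $|\varphi^k(x)-x|\le1$. We use the patterns
$(\varphi^k,(D\varphi^k)^{\mathsf T})$ with $k=K$ and $k=K_0$. The components
of $\varphi^K$ are harmonic in the annulus, and Green's formula gives
\eqref{polar} with $c=d/(1-K^{-d})$.

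For a hole $H=B(y,r)$ set $\varphi_H(y+rx):=y+r\varphi^k(x)$, where $k=K$ if
$y$ was isolated on arrival and $k=K_0$ otherwise. We call $B(y,kr)$ the
support of $\varphi_H$. This map collapses $H$ to a point and sends its
support into itself. It fixes the origin and every point of the larger
holes. For $s$ a power of $2$, let $\Phi_{r,s}$ be the composition of the
$\varphi_H$ with $r\le r_H<s$, the smaller holes acting first.

\smallskip
\emph{Step 1: Lipschitz bounds.} Consider two holes with radii in the same
octave $[2^j,2^{j+1})$. Their supports are disjoint if the smaller hole is
isolated, and also if neither is isolated. So the maps of one octave can be
applied in two rounds, first the non-isolated ones and then the isolated
ones, with disjoint supports in each round. In particular $\Phi_{r,s}$ is
well defined. Each octave contributes a map with Lipschitz constant at most
some $C_3$, and
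\begin{equation}\label{displ}
  |\Phi_{r,s}(x)-x|\le4s .
\end{equation}
Let $n$ be the number of octaves $[2^j,2^{j+1})$ which meet $[r,s)$ and in
which $\Pi$ has a ball centered within $20K2^j$ of $x$. By \eqref{displ},
the other octaves act trivially on the successive images of $B(x,7Kr)$.
Hence the Lipschitz constant of $\Phi_{r,s}$ on this ball is at most
$\Lambda(x,r,s):=C_3^n$. The octaves are counted independently, each with
probability at most $C\eps K^d=C\eps^{2/3}$. So, with $p:=d+1$ and $\eps$
small,
\begin{equation}\label{lip-mom}
  \E\,\Lambda(x,r,s)^{2p}\le2s/r .
\end{equation}
The variable $\Lambda(x,r,s)$ is independent of $\cF_s$. It is
$\cF_r$-measurable when $r$ is a power of $2$.

\smallskip
\emph{Step 2: energy.} Let $\vartheta':=d\eps+C\eps^{4/3}$ bound the rate
given by Lemma \ref{lem-drift} for our patterns. We claim that, for a dyadic
cube $Q$ of side $s$ and center $x_0$,
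\begin{equation}\label{en-mom}
  \E\Big[\Big(\int_{Q\cap F}|D\Phi_{1,s}|^2\Big)^p\,\Big|\,\cF_s\Big]
  \le C_\eps\,s^{p(d+\vartheta')} .
\end{equation}
Let $\zeta$ be a function with $\Lip\zeta\le C$, supported in
$B(x_0,14Ks)$, which equals a coordinate of $x-x_0$ on $B(x_0,7Ks)$. The
latter ball contains $\Phi_{1,s}(Q)$. The field
$Y=\nabla(\zeta\circ\Phi_{r,s})$ evolves according to \eqref{update}. Let
$W_t:=s^{-d}\int_\Omega w|Y|^2$. By (W3) and Lemma \ref{lem-drift},
\[
  e^{-\vartheta't}W_t\le C_\eps+M_t ,
\]
where $M$ is the compensated sum of the jumps $e^{-\vartheta't}\Delta W$.
By (W2), (W3) and Step 1,
\[
  |\Delta W(y)|\le C_\eps\,e^{-dt}\,\Lambda(y,r,s)^2\,
  \one_{\{|y-x_0|\le C_\eps s\}} .
\]
Let $\pi$ be the intensity $\eps\,dy\,dt/|B_r|$. Kunita's inequality
\cite[Thm.~4.4.23]{a} states that
\[
  \E|M_t|^p\le C\,\E\Big(\int|\Delta W|^2d\pi\Big)^{p/2}
  +C\,\E\int|\Delta W|^pd\pi .
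\]
Here all expectations are conditional on $\cF_s$. The relevant centers
arrive at total rate $C_\eps e^{dt}$. By Minkowski's inequality and
\eqref{lip-mom}, the two terms are at most
\[
  C_\eps\Big(\int_0^\infty e^{-(d-2/p)t}\,dt\Big)^{p/2}
  \quad\mbox{and}\quad C_\eps\int_0^\infty e^{-(d(p-1)-1)t}\,dt .
\]
Both are finite. Taking $t=\log s$ and summing over the coordinates gives
\eqref{en-mom}.

\smallskip
\emph{Step 3: the cutoff.} For $S$ a power of $2$, set
\[
  \chi:=\min\big\{|\Phi_{1,S}|/(\kappa S),\,1\big\}.
\]
The map $\Phi_{1,S}$ is constant on each hole of radius less than $S$. It
fixes the other holes, which are at distance at least $\kappa S$ from the
origin. So $\chi$ is admissible, $\chi(0)=0$, and $\chi=1$ outside $B_{5S}$.
For a dyadic cube $Q$ of side $s\le S$ and center $x_0$, the identity
$\Phi_{1,S}=\Phi_{s,S}\circ\Phi_{1,s}$ gives
\[
  \int_Q|\nabla\chi|^2\le CS^{-2}\Lambda(x_0,s,S)^2
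  \int_{Q\cap F}|D\Phi_{1,s}|^2 .
\]
By \eqref{lip-mom} and \eqref{en-mom},
\[
  \E\Big(\frac{S}{s^{d-1+\vartheta'}}\int_Q|\nabla\chi|^2\Big)^p
  \le C_\eps(s/S)^{p-1}=C_\eps(s/S)^d .
\]
At most $C(S/s)^d$ cubes of side $s$ meet $B_{5S}$. By Markov's inequality
and the Borel-Cantelli lemma, almost surely, for every $\delta>0$, all large
$S$ and all dyadic $Q$ of side $s\le S$,
\[
  \int_Q|\nabla\chi|^2\le S^{\delta-1}s^{z-1+\vartheta'}\,s^{d-z}.
\]
Since $z-1+\vartheta'\le1+C\eps^{4/3}$, the factor in front of $s^{d-z}$ is
at most a negative power of $S$ if $s\le S^{\nu'}$, where
$\nu'(1+C\eps^{4/3})<1$ and $\delta$ is small.

Finally, by \eqref{lip-mom}, the probability that $\Lambda(x_0,1,S)>S^{3/4}$
for some unit cube meeting $B_{5S}$ is at most $CS^{-p/2}$. So
$\Lip\chi\le CS^{-1/4}$ for all large $S$.
\end{proof}

Theorem \ref{thm2} follows from Lemmas \ref{lem-index}, \ref{lem-R} and
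\ref{lem-C} and the Main Lemma. \qed

\subsection{Proof of Theorem \ref{thm3}}

Write $N:=b^n$ and call \emph{cells} the $b$-adic cubes of side $N$. A cell
either lies in a hole, or contains a translate of the configuration of holes
in $Q_0:=[0,N]^d$. The holes in $Q_0$ are at distance at least $1$ from
$\partial Q_0$. Let $u$ be the minimizer in \eqref{gamma}. It takes values
in $[0,N]$ and, being unique, has the symmetries of the problem. Below,
$C_0\ge1$ depends only on $d$.

\smallskip
\emph{Step 1: the exponent.} Define $\tilde u$ on $\Z^d\cap Q_0$ as follows.
On the holes and on the faces $\{x_1=0\}$ and $\{x_1=N\}$ it equals $u$.
Elsewhere it is the mean of $u$ on the adjacent unit cubes of $Q_0$.
Interpolate multilinearly. By the Poincar\'e and trace inequalities, on each
unit cube $|\nabla\tilde u|^2$ is bounded by a constant times the energy of
$u$ in that cube and its neighbors.

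Let $\Phi_n$ be the map whose $i^{\mathrm{th}}$ component is $\tilde u$ with
$x_1$ and $x_i$ exchanged. Extend it by $\Phi_n(x+Nk)=\Phi_n(x)+Nk$,
$k\in\Z^d$. It is continuous by symmetry. It sends every cell into itself
and is constant on every hole of generation less than $n$. Moreover
\begin{equation}\label{phi-n}
  \Lip\Phi_n\le C_0N,\qquad
  \sum_Q\big(\Lip\Phi_n|_Q\big)^2\le C_0\Gamma_nN^d ,
\end{equation}
where the sum is over the unit cubes of a cell. The first component of
$N\Phi_{n'}(\Phi_n(\cdot)/N)$ is a competitor for $\Gamma_{n+n'}$, whence
$\Gamma_{n+n'}\le C_0^2\Gamma_n\Gamma_{n'}$. By Fekete's lemma, $\theta$
exists.

Call \emph{central} the $m$ middle digits in base $b$. A unit cube of $Q_0$
lies in a hole if and only if, in some position, the digits of all its $d$
coordinates are central. Consider the function of $x_1$ which grows at a
constant rate on the unit intervals without central digits and is constant
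on the others. It shows that $\Gamma_n\le(b/(b-m))^n$.

For a lower bound, set $\rho:=m/b$. A line parallel to $e_1$ meets
$F\cap Q_0$ in a set of length $N(1-\rho)^j$, where $j$ counts the positions
in which all the transverse digits are central. For a uniformly chosen line,
$j$ is binomial with parameters $n$ and $\rho^{d-1}$. The Cauchy-Schwarz
inequality on each line gives
\[
  \Gamma_n^{1/n}\ge1+\frac{\rho^d}{1-\rho}>\frac1{1-\rho^d}=b^{1-\alpha}.
\]
This proves \eqref{bounds} for $z:=2-\theta$.

\smallskip
\emph{Step 2: condition $(\mathrm R_z)$.} We use a form of the reflection
argument of \cite{bb1,m}. For admissible $g\in H^1(Q_0)$, set
\[
  \mathcal L(g):=\frac1{\Gamma_nN^{d-1}}\int_{Q_0}\nabla u\cdot\nabla g,
  \quad\mbox{so that}\quad
  \mathcal L(g)^2\le\frac{N^{2-d}}{\Gamma_n}\int_{Q_0}|\nabla g|^2 .
\]
By minimality, $\mathcal L(g)=0$ if $g$ vanishes on $\{x_1=0\}$ and
$\{x_1=N\}$. Hence $\mathcal M(g):=-\mathcal L((1-x_1)^+g)$ is a continuous
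functional on $H^1(Q_0)$ which depends only on the trace of $g$ on
$\{x_1=0\}$. It is invariant under the symmetries of that face, and
$\mathcal M(1)=-\mathcal L(1-u/N)=1$. We transport it by isometries to all
faces of all cells, and call its values the \emph{face means} of $g$.

By the symmetry $x_1\mapsto N-x_1$, $\mathcal L(g)$ is the difference of the
means on two opposite faces. Let $g^*$ be $g$ with $x_1$ and $x_2$
exchanged. The function $(g-g^*)\one_{\{x_1<x_2\}}$ is admissible and
vanishes on $\{x_1=N\}$. Applying $\mathcal L$ to it gives the difference of
the means of $g$ on two adjacent faces. Therefore the squared difference of
any two face means of a cell is at most $2N^{2-d}\Gamma_n^{-1}$ times the
energy of $g$ in the cell. This is trivially true for cells inside a hole.

Let $Q$ be a $b$-adic cube of side $s\ge N$, not contained in a hole, and
let $g$ be admissible on $Q$. To each point of $N\Z^d\cap Q$ assign the mean
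of $g$ on a face in $Q$ containing that point. If the point belongs to a
hole inside $Q$, choose the face in that hole. Let $g^{(1)}$ be the
multilinear interpolation. It is constant on the holes in $Q$ of generation
at least $n$, since these are unions of cells. Also
\[
  \int_Q|\nabla g^{(1)}|^2\le\frac{C_0}{\Gamma_n}\int_Q|\nabla g|^2,\qquad
  \int_Q(g^{(1)}-g)^2\le C_n\int_Q|\nabla g|^2 .
\]
The first bound follows from the previous paragraph. The second uses, in
addition, the continuity of $\mathcal M$ and $\mathcal M(1)=1$.

By self-similarity, $g^{(1)}(N\,\cdot)$ is admissible on $N^{-1}Q$. So we
can iterate and obtain $g^{(0)}=g,g^{(1)},\dots,g^{(J)}$, where
$N^J\le s<N^{J+1}$, with
\[
  \int_Q(g^{(j+1)}-g^{(j)})^2\le
  C_n\big(C_0N^2/\Gamma_n\big)^j\int_Q|\nabla g|^2 .
\]
Apply the usual Poincar\'e inequality to $g^{(J)}$, and note that
$\Gamma_n\le N$. Summing the geometric series we get
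\[
  \int_Q(g-g_Q)^2\le C_n\,s^{2-\log_N(\Gamma_n/C_0)}\int_Q|\nabla g|^2 .
\]
This also holds if $s<N$ or if $Q$ lies in a hole. The exponent tends to $z$
as $n\to\infty$, so $(\mathrm R_z)$ follows.

\smallskip
\emph{Step 3: condition $(\mathrm C_{z,\nu})$ for every $\nu<1$.} Fix
$\nu'\in(\nu,1)$ and set $\beta:=(1-\nu')\log_b2$. Choose $n$ so large that
$C_0^2\le N^\beta$ and $C_0^3\Gamma_n\le N^{\theta+\beta}$. Let $R=N^L$ and
$J:=\lceil\nu'L\rceil$.

Among the $b$-adic intervals of length $N^J$ in $[0,R]$, select the
$(b-m)^{n(L-J)}$ whose address contains no central digit. Let $h$ grow from
$0$ to $1$ at a constant rate on them and be constant elsewhere on
$[0,\infty)$. Then $\chi_J(x):=\max_ih(|x_i|)$ is constant on the holes of
generation at least $nJ$. Since $b-m\ge2$, it satisfies
$N^J\Lip\chi_J\le C_nR^{-\beta}$. For $j=J-1,\dots,0$ define
\[
  \chi_j(x):=\chi_{j+1}\big(N^j\Phi_n(x/N^j)\big).
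\]
By induction, $\chi_j$ is constant on the holes of generation at least $nj$.
So $\chi:=\chi_0$ is admissible. It vanishes at the origin and equals $1$
outside $[-R,R]^d$. The first bound in \eqref{phi-n} gives
$N^j\Lip\chi_j\le C_nC_0^{J-j}R^{-\beta}$, and in particular
$\Lip\chi\le C_nR^{-\beta/2}$. Let $Q$ be a $b$-adic cube of side
$s=N^j\le N^J$. Using the second bound $j$ times,
\[
  \int_Q|\nabla\chi|^2\le(\Lip\chi_j)^2(C_0\Gamma_nN^d)^j
  \le C_nR^{-\beta}s^{d-2+\theta}.
\]
Intermediate sides cost only a factor $C_n$. This proves
$(\mathrm C_{z,\nu})$, and the Main Lemma gives $z_-=z_+=z$.

\smallskip
\emph{Step 4: the plane.} We use Keller's duality \cite{k}. Let $R_n$ be the
resistance of the domain $F\cap Q_0$ between its horizontal sides, the holes
being insulators. By Thomson's principle, $R_n$ is the least energy of a
unit flow between these sides. Extend such a flow by zero to the holes. It
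is divergence-free in the square, so it is the rotated gradient of an
admissible function. This function is constant on each vertical side, and
the two constants differ by $1$. The converse holds as well. Hence
$R_n=\Gamma_n$. It is known \cite{bb1,m,bb2} that $R_n$ is comparable to
$b^{n(d_w-d_f)}$, with constants independent of $n$. So $\theta=d_w-d_f$,
which is \eqref{duality}. \qed

\section{Proof of the Main Lemma}\label{sec-main}

There are three parts. We first express the resolvent of the process, which
is not reversible, through a symmetric quadratic form. We then compare this
form with the Dirichlet integral of admissible functions. Finally we derive
the two bounds.

\subsection{The resolvent and its quadratic form}

We write $\iint$ for the integral with respect to $dx\,dv$, where $dv$ is
the uniform probability on the sphere. A subscript restricts the variable
$x$, and $\bar\psi(x):=\int\psi(x,v)\,dv$. Let $\cV$ be the space of the
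$\psi\in L^2(dx\,dv)$ with $v\cdot\nabla\psi\in L^2(dx\,dv)$. For
$\lambda\in(0,1]$ and $\psi\in\cV$, set
\begin{equation}
  \cE(\psi):=\iint e,\qquad
  e:=\frac{(v\cdot\nabla\psi)^2}{\sigma+\lambda}
  +\sigma(\psi-\bar\psi)^2+\lambda\psi^2 .
\end{equation}
Let $\cE(\cdot,\cdot)$ be the associated bilinear form. This is the
even-parity form of neutron transport theory \cite{v}.

The generator $u\mapsto v\cdot\nabla u+\sigma(\bar u-u)$ is the sum of a
skew-adjoint operator with domain $\cV$ and a bounded nonpositive symmetric
one. Let $f=f(x)\ge0$ be bounded with compact support. Then
\[
  u(x,v):=E^\omega_{x,v}\int_0^\infty e^{-\lambda t}f(X(t))\,dt
\]
belongs to $\cV$ and solves
$\lambda u-v\cdot\nabla u+\sigma(u-\bar u)=f$. Let $\psi_f\ge0$ and $j$ be
the even and odd parts of $u$ with respect to $v$. The equation splits into
\[
  (\sigma+\lambda)j=v\cdot\nabla\psi_f,\qquad
  \lambda\psi_f-v\cdot\nabla j+\sigma(\psi_f-\bar\psi_f)=f .
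\]
It follows that
\begin{equation}\label{weak}
  \cE(\psi_f,\phi)=\iint f\phi\qquad\mbox{for all }\phi\in\cV .
\end{equation}
When $f$ is a probability density, let $P_f$ and $E_f$ refer to the initial
law $f(x)\,dx\,dv$. For a bounded Borel set $A$, the symmetry of $\cE$ gives
\begin{equation}\label{occupation}
  E_f\int_0^\infty e^{-\lambda t}\one_A(X(t))\,dt
  =\iint f\psi_{\one_A}=\iint_A\psi_f .
\end{equation}

\subsection{Holes as short circuits}

The constant in the next lemma does not depend on the medium or on
$\lambda$.

\begin{lemma}\label{lem-comp}
For every $\psi\in\cV$ there is an admissible $g\in H^1(\R^d)$ such that,
for all $R\ge1$,
\[
  \int|\nabla g|^2+\iint(\sigma+\lambda)(\psi-g)^2
  +\frac1R\iint_{B_R}(\psi-g)^2\le C\,\cE(\psi).
\]
\end{lemma}

\begin{proof}
For a segment $I$, let $|I|_\lambda:=\int_I(\sigma+\lambda)$. On almost
every line with direction $v$, the Cauchy-Schwarz inequality gives
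\begin{equation}\label{osc}
  \big(\operatorname{osc}_I\psi(\cdot,v)\big)^2
  \le|I|_\lambda\int_Ie(\cdot,v).
\end{equation}

\emph{Step 1: single flights.} For every $L\ge1$,
\begin{equation}\label{jump}
  \int_F\int_F\one_{\{|[x,y]|_\lambda\le L\}}
  \frac{(\bar\psi(x)-\bar\psi(y))^2}{|x-y|^{d-1}}\,dx\,dy
  \le CL^2\,\cE(\psi).
\end{equation}
Indeed, with $y=x+tv$, the measure $|x-y|^{1-d}dy$ is a multiple of
$dt\,dv$. By \eqref{osc}, the numerator is at most
$3e(x,v)+3e(y,v)+3L\int_{[x,y]}e(\cdot,v)$. On each line, the points of $F$
joined to a given point by a segment with $|I|_\lambda\le L$ have measure at
most $2L$. Integration gives \eqref{jump}.

\smallskip
\emph{Step 2: the shell of a hole.} Let $a:=\kappa/3$. The closed
$a$-neighborhoods $H^+$ of the holes are convex and disjoint. The
\emph{shell} $S_H:=H^+\setminus H$ lies in $F$, and $|S_H|\le Cr_H^{d-1}$.
Call $B(x_H,r_H/2)$ the \emph{core} of $H$. If $x\in H^+$ and $x'$ is in the
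core, convexity implies that $(1-t)x+tx'\in H$ for $2a/r_H\le t\le1$. Hence
\begin{equation}\label{core}
  \mbox{a line that meets the core meets $S_H$ in a set of length at most
  $C$.}
\end{equation}
Say that $H$ is \emph{small} if $r_H\le1/\lambda$, and \emph{large}
otherwise. Let $c_H$ be the mean of $\bar\psi$ on $S_H$ if $H$ is small, and
$c_H:=0$ if $H$ is large. We claim that
\begin{equation}\label{shell}
  \sum_H\iint_{S_H}(\psi-c_H)^2\le C\,\cE(\psi).
\end{equation}
It is enough to prove this with $\bar\psi$ in place of $\psi$ on the left.

Let $H$ be small. Partition the unit sphere into finitely many pieces with
nonempty interior and small diameter, in a way that depends only on $d$ and
$\kappa$. The cones over these pieces with vertex $x_H$ divide $S_H$ into
sets $S^i$, each of measure at least $r_H^{d-1}/C$. Write $i\sim j$ if the
closure of the $i^{\mathrm{th}}$ piece meets the antipodal image of the
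closure of the $j^{\mathrm{th}}$. Two pieces that touch have a common
neighbor. Since the sphere is connected for $d\ge2$, so is this graph.
Chaining along it, we obtain
\[
  \int_{S_H}(\bar\psi-c_H)^2\le\frac C{r_H^{d-1}}\sum_{i\sim j}
  \int_{S^i}\int_{S^j}(\bar\psi(x)-\bar\psi(y))^2\,dx\,dy .
\]
If the pieces are small enough, all the segments $[x,y]$ on the right meet
the core. They satisfy $|x-y|\le Cr_H$ and, by \eqref{core},
$|[x,y]|_\lambda\le C$. So \eqref{jump} bounds the sum over the small holes.

Let $H$ be large, and let $I$ be the intersection of $H^+$ with a line that
meets the core. Its length exceeds $1/\lambda$. Each of its points lies in a
subsegment $I'$ of length $1/\lambda$, and $|I'|_\lambda\le C$ by
\eqref{core}. The mean of $\psi^2$ on $I'$ is at most $\int_{I'}e$. So
\eqref{osc} gives $\sup_I\psi^2\le C\int_Ie$. Using \eqref{core} again,
$\int_{I\cap S_H}\bar\psi^2\le C\int_Ie$. Every point of $S_H$ sees the core
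under a solid angle of at least $1/C$. Integrating over these lines we get
$\int_{S_H}\bar\psi^2\le C\iint_{H^+}e$. This proves \eqref{shell}.

\smallskip
\emph{Step 3: the interior of a hole.} Let $I$ be a chord of $H$, prolonged
by $a$ at both ends. Then
\[
  \sup_I(\psi-c_H)^2\le C\int_I\big(e+\one_{S_H}(\psi-c_H)^2\big).
\]
For small $H$, we have $|I|_\lambda\le C$, and we use \eqref{osc} to compare
$\psi$ with its values on one of the added pieces. For large $H$, each point
of $I$ lies in a subsegment $I'$ with $|I'|_\lambda=a$. We then compare
$\psi^2$ with its mean on $I'$ for the weight $\sigma+\lambda$.

Integrate over all chords. Their intersections with $B_R$ have length at
most $2R$, and the chords of small holes have length at most $C/\lambda$. In
large holes, $\lambda(\psi-c_H)^2\le e$. With \eqref{shell}, we conclude
that
\begin{equation}\label{interior}
  \sum_H\Big(\lambda\iint_H(\psi-c_H)^2
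  +\frac1R\iint_{H\cap B_R}(\psi-c_H)^2\Big)\le C\,\cE(\psi).
\end{equation}

\emph{Step 4: smoothing.} Let $h:=c_H$ on each $H^+$ and $h:=\bar\psi$
elsewhere. Let $g$ be the convolution of $h$ with a fixed smooth probability
density supported in $B_{a/2}$. Then $g=c_H$ on $H$, and
\[
  \int|\nabla g|^2+\int(g-h)^2\le
  C\int\!\!\int_{|x-y|\le a}(h(x)-h(y))^2\,dx\,dy .
\]
The integrand vanishes unless $x,y\in F$. By \eqref{jump} and \eqref{shell},
the right side is at most $C\cE(\psi)$. Together with \eqref{shell},
\eqref{interior} and $\iint\sigma(\psi-\bar\psi)^2\le\cE(\psi)$, this gives
the stated inequality, which in turn shows that $g\in H^1(\R^d)$.
\end{proof}

\subsection{Occupation and exit times}

Both conclusions of the Main Lemma are unaffected by the removal of an
initial piece of the trajectory. Every half-line has infinite length in $F$,
so the particle is scattered infinitely often. Just after the second
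scattering its state has a density with respect to $dx\,dv$. It is therefore
enough to prove the conclusions for almost every initial condition. So we
work under $P_f$, where $f$ is the uniform density on an arbitrary fixed
ball.

\medskip\noindent
\textbf{Convention.}\ From here on, constants may depend on $\omega$, $b$,
$f$ and the exponents, but not on $R$ or $\lambda$. We write $g_k$ for the
function equal to $g_Q$ on each $b$-adic cube $Q$ of side $b^k$.

\begin{proof}[Proof of the bound on $z_+$]
Let $\delta>0$ with $z+\delta<2$, and let $g\in H^1(\R^d)$ be admissible.
Set $Q_k:=[0,b^k]^d$ and $R=b^n$. The usual Poincar\'e inequality gives
$\|g-g_0\|_2\le C\|\nabla g\|_2$. Condition $(\mathrm R_z)$ gives
\begin{align*}
  \int_{Q_n}(g_{k-1}-g_k)^2&\le CR^\delta b^{kz}\|\nabla g\|_2^2
  &&\mbox{for }1\le k\le n,\\
  (g_{Q_{k-1}}-g_{Q_k})^2&\le Cb^{k(z+\delta-d)}\|\nabla g\|_2^2
  &&\mbox{for }k>n .
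\end{align*}
We have $z+\delta<d$, and $g_{Q_k}\to0$ because $g\in L^2$. Summing the two
geometric series yields $\int_{Q_n}g^2\le CR^{z+\delta}\|\nabla g\|_2^2$.
The same holds in the other orthants. By Lemma \ref{lem-comp}, and since
$z\ge1$,
\begin{equation}\label{hardy}
  \iint_{B_R}\phi^2\le CR^{z+\delta}\,\cE(\phi)
  \qquad\mbox{for all }\phi\in\cV,\ R\ge1 .
\end{equation}

By \eqref{weak} and \eqref{hardy},
$\cE(\psi_f)=\iint f\psi_f\le C\cE(\psi_f)^{1/2}$. Hence
\begin{equation}\label{finite-energy}
  \cE(\psi_f)=\iint f\psi_f\le C .
\end{equation}
For $t>0$, each of the three terms of $\cE(\psi_f\wedge t,(\psi_f-t)^+)$ is
nonnegative. (The second is the covariance in $v$ of two nondecreasing
functions of $\psi_f$.) So
$\cE(\psi_f\wedge t)\le\cE(\psi_f,\psi_f\wedge t)\le t$. Applying
\eqref{hardy} to $\psi_f\wedge t$ and to $\psi_f$, we get
\[
  \iint_{B_R}\one_{\{\psi_f>t\}}\le
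  C\min\big\{R^d,\ R^{z+\delta}t^{-1},\ R^{z+\delta}t^{-2}\big\}.
\]
Integrate in $t$, use \eqref{occupation} and let $\lambda\to0$. The result
is
\[
  E_fT_R\le CR^{z+\delta}\log R\qquad\mbox{for }R\ge2 .
\]
Markov's inequality and the Borel-Cantelli lemma along $R=2^n$ give
$z_+\le z+2\delta$ almost surely. Since $\delta$ is arbitrary, $z_+\le z$.
\end{proof}

For the lower bound we use Davies' exponential weight \cite{d}. The
inequality \eqref{cs} that makes it work is of the cutoff Sobolev type
introduced in \cite{bb3}. See \cite{e} for the derivation of such
inequalities from Poincar\'e and capacity bounds, for general local
Dirichlet forms. In our case a telescoping sum is enough.

\begin{proof}[Proof of the bound on $z_-$]
Let $R$ be large and let $\chi$ be given by $(\mathrm C_{z,\nu})$. Choose
$\lambda:=R^{-\nu z}$, and $n$ with $b^n\le R^\nu<b^{n+1}$. The measure
$d\mu:=|\nabla\chi|^2dx$ is carried by $F\cap B_R$. Let $\phi\in\cV$, and let
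$g$ be the function that Lemma \ref{lem-comp} associates with it. Using
$(\mathrm C_{z,\nu})$, and $(\mathrm R_z)$ in $B_{2R}$ with
$\delta=\gamma/4$, we have
\begin{align*}
  \iint(\phi-g)^2|\nabla\chi|^2&\le R^{-2\gamma}\iint\sigma(\phi-g)^2,\\
  \int(g-g_0)^2d\mu&\le CR^{-2\gamma}\|\nabla g\|_2^2,\\
  \int(g_{k-1}-g_k)^2d\mu&\le CR^{-3\gamma/4}\|\nabla g\|_2^2
  \qquad(1\le k\le n),\\
  \int g_n^2\,d\mu&\le R^{-\gamma}b^{-nz}\|g\|_2^2
  \le CR^{-\gamma}\lambda\|g\|_2^2 .
\end{align*}
By Lemma \ref{lem-comp}, each right side is at most
$CR^{-3\gamma/4}\cE(\phi)$. There are $O(\log R)$ terms. So, for large $R$,
\begin{equation}\label{cs}
  \iint\phi^2|\nabla\chi|^2\le R^{-\gamma/2}\,\cE(\phi)
  \qquad\mbox{for all }\phi\in\cV .
\end{equation}

Take $L:=R^{\gamma/5}$ and $\phi:=e^{L\chi}\psi_f$. Since $\chi$ does not
depend on $v$,
\[
  \cE(\phi)=\cE(\psi_f,e^{2L\chi}\psi_f)
  +L^2\iint\frac{(v\cdot\nabla\chi)^2}{\sigma+\lambda}\,\phi^2 .
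\]
We have $\sigma=1$ a.e.\ on $\{\nabla\chi\ne0\}$, so by \eqref{cs} the last
term is at most $\cE(\phi)/2$. On the support of $f$ we have $L\chi\le1$,
because $\chi(0)=0$ and $\Lip\chi\le R^{-\gamma}$. So the first term is
bounded, by \eqref{weak} and \eqref{finite-energy}. Hence $\cE(\phi)\le C$,
and in particular
\[
  \iint_{\{|x|>R\}}\psi_f^2\le C\lambda^{-1}e^{-2L}.
\]
During the unit of time that follows $\tau_{2R}$, the particle stays in
$A:=B_{3R}\setminus B_R$. By \eqref{occupation} and the Cauchy-Schwarz
inequality,
\[
  P_f\big(\tau_{2R}\le R^{\nu z}\big)\le C\iint_A\psi_f
  \le CR^d\exp\big(-R^{\gamma/5}\big).
\]
The Borel-Cantelli lemma gives $z_-\ge\nu z$ almost surely. This completes
the proof of Lemma \ref{main-lemma}.
\end{proof}

\footnotesize

\begin{thebibliography}{BBVLW}

\bibitem[A]{a} \article{D.~Applebaum}{L\'evy processes and stochastic
calculus}{Second edition, Cambridge University Press, 2009}

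\bibitem[ABK]{abk} \article{S.~Armstrong, A.~Bou-Rabee, T.~Kuusi}
{Superdiffusive central limit theorem for a Brownian particle in a
critically-correlated incompressible random drift}{arXiv:2404.01115}

\bibitem[BBGS]{bbgs} \article{C.~Bardos, E.~Bernard, F.~Golse, R.~Sentis}
{The diffusion approximation for the linear Boltzmann equation with
vanishing scattering coefficient}{Commun. Math. Sci. \textbf{13} (2015),
641--671}

\bibitem[BFK]{bfk} \article{E.~Barkai, V.~Fleurov, J.~Klafter}
{One-dimensional stochastic L\'evy-Lorentz gas}{Phys. Rev. E \textbf{61}
(2000), 1164--1169}

\bibitem[BB1]{bb1} \article{M.~T.~Barlow, R.~F.~Bass}{On the resistance of
the Sierpi\'nski carpet}{Proc. Roy. Soc. London A \textbf{431} (1990),
345--360}

\bibitem[BB2]{bb2} \article{M.~T.~Barlow, R.~F.~Bass}{Brownian motion and
harmonic analysis on Sierpinski carpets}{Canad. J. Math. \textbf{51} (1999),
673--744}

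\bibitem[BB3]{bb3} \article{M.~T.~Barlow, R.~F.~Bass}{Stability of parabolic
Harnack inequalities}{Trans. Amer. Math. Soc. \textbf{356} (2004),
1501--1533}

\bibitem[BBS]{bbs} \article{M.~T.~Barlow, R.~F.~Bass, J.~D.~Sherwood}
{Resistance and spectral dimension of Sierpi\'nski carpets}{J. Phys. A
\textbf{23} (1990), L253--L258}

\bibitem[BBVLW]{bbvlw} \article{P.~Barthelemy, J.~Bertolotti, K.~Vynck,
S.~Lepri, D.~S.~Wiersma}{Role of quenching on superdiffusive transport in
two-dimensional random media}{Phys. Rev. E \textbf{82} (2010), 011101}

\bibitem[BBW]{bbw} \article{P.~Barthelemy, J.~Bertolotti, D.~S.~Wiersma}
{A L\'evy flight for light}{Nature \textbf{453} (2008), 495--498}

\bibitem[BCLL]{bcll} \article{A.~Bianchi, G.~Cristadoro, M.~Lenci,
M.~Ligab\`o}{Random walks in a one-dimensional L\'evy random environment}
{J. Stat. Phys. \textbf{163} (2016), 22--40}

\bibitem[BLP]{blp} \article{A.~Bianchi, M.~Lenci, F.~P\`ene}{Continuous-time
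random walk between L\'evy-spaced targets in the real line}{Stochastic
Process. Appl. \textbf{130} (2020), 708--732}

\bibitem[Br]{br} \article{D.~A.~G.~Bruggeman}{Berechnung verschiedener
physikalischer Konstanten von heterogenen Substanzen I}{Ann. Physik
\textbf{24} (1935), 636--664}

\bibitem[BBV]{bbv} \article{P.~Buonsante, R.~Burioni, A.~Vezzani}{Transport
and scaling in quenched two- and three-dimensional L\'evy quasicrystals}
{Phys. Rev. E \textbf{84} (2011), 021105}

\bibitem[BCV]{bcv} \article{R.~Burioni, L.~Caniparoli, A.~Vezzani}{L\'evy
walks and scaling in quenched disordered media}{Phys. Rev. E \textbf{81}
(2010), 060101(R)}

\bibitem[BUV]{buv} \article{R.~Burioni, E.~Ubaldi, A.~Vezzani}{Superdiffusion
and transport in two-dimensional systems with L\'evy-like quenched disorder}
{Phys. Rev. E \textbf{89} (2014), 022135}

\bibitem[CMOW]{cmow} \article{G.~Chatzigeorgiou, P.~Morfe, F.~Otto, L.~Wang}
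{The Gaussian free-field as a stream function: asymptotics of effective
diffusivity in infra-red cut-off}{arXiv:2212.14244}

\bibitem[D]{d} \article{E.~B.~Davies}{Explicit constants for Gaussian upper
bounds on heat kernels}{Amer. J. Math. \textbf{109} (1987), 319--333}

\bibitem[DG]{dg} \article{M.~Duerinckx, A.~Gloria}{The Clausius-Mossotti
formula}{arXiv:2211.05379}

\bibitem[E]{e} \article{S.~Eriksson-Bique}{On the resistance conjecture}
{arXiv:2602.05477}

\bibitem[GAB]{gab} \article{C.~W.~Groth, A.~R.~Akhmerov, C.~W.~J.~Beenakker}
{Transmission probability through a L\'evy glass and comparison with a
L\'evy walk}{Phys. Rev. E \textbf{85} (2012), 021138}

\bibitem[HS]{hs} \article{Z.~Hashin, S.~Shtrikman}{A variational approach to
the theory of the effective magnetic permeability of multiphase materials}
{J. Appl. Phys. \textbf{33} (1962), 3125--3131}

\bibitem[K]{k} \article{J.~B.~Keller}{A theorem on the conductivity of a
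composite medium}{J. Math. Phys. \textbf{5} (1964), 548--549}

\bibitem[M]{m} \article{I.~McGillivray}{Resistance in higher-dimensional
Sierpi\'nski carpets}{Potential Anal. \textbf{16} (2002), 289--303}

\bibitem[O]{o} \article{H.~Owhadi}{Anomalous slow diffusion from perpetual
homogenization}{Ann. Probab. \textbf{31} (2003), 1935--1969}

\bibitem[V]{v} \article{V.~S.~Vladimirov}{Mathematical problems in the
one-velocity theory of particle transport (in Russian)}{Trudy Mat. Inst.
Steklov. \textbf{61} (1961)}

\bibitem[Z]{z} \article{M.~Zamparo}{Large fluctuations and transport
properties of the L\'evy-Lorentz gas}{Ann. Inst. Henri Poincar\'e Probab.
Stat. \textbf{59} (2023), 621--661}

\end{thebibliography}
\end{document}
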